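\documentclass[prb,amsmath,amssymb]{revtex4}

\begin{document}

\title{Time lag versus anomalous relaxation in self-similar models of turbulent relative dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kanatani, Ogasawara and Toh found numerically, for two equations of relative dispersion, that the distribution of the pair separation approaches a similarity solution and that a time lag dominates the approach. We solve this relaxation problem for a general class of scale-invariant Markov models with a distribution of relative velocities. The outcome is decided by one exponent $z_*$, given by a variational principle. For $z_*>1$ the whole correction of order $1/t$ is a time lag, for which we give an exact formula. Under detailed balance we also obtain an anomalous correction of order $t^{-z_*}$, with an explicit amplitude, which no time lag can remove. In the Gaussian well-mixed Langevin model this correction is the dominant one when the Kolmogorov constants satisfy $C_0^2<2C_2^3$. For the self-similar telegraph equation, the solution becomes an exact superposition of time-shifted similarity solutions after a finite time. This yields the sharp rates in the root-squared norm, and closed forms for the time lag, the Richardson constant and the loss of probability.
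\end{abstract}

\maketitle

\section{Introduction}

Richardson's law \cite{richardson} describes particle pairs that have forgotten their initial separation. Experiments and simulations start from a finite separation and have a limited inertial range, so their interpretation depends on how fast this memory is lost. The usual remedy is to shift the origin of time by a fitted amount \cite{ott}. Corrections of relative order $1/t$ have also been reported in direct numerical simulations \cite{bitane}.

Kanatani, Ogasawara and Toh \cite{KOT} (hereafter KOT) examined this remedy for the self-similar telegraph equation \cite{OT} and for its diffusive limit, the Palm equation. For one set of parameters, their numerical solutions approached the similarity solutions, and a fitted time lag accounted for most of the difference. The telegraph model allows only one speed at each separation, as in Ref.~\onlinecite{SKB}, and KOT left a distribution of velocities for future work. Such a distribution is present in the Langevin models of pair dispersion \cite{thomson,KS}.

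Exact results on the relaxation concern mainly models without a velocity variable. The Palm equation is equivalent to a diffusion solved by Feller \cite{feller}. For velocities that are white in time, Bernard, Gaw\c{e}dzki and Kupiainen \cite{BGK} expanded the propagator in zero modes and towers of slow modes, and our expansion has the same structure as theirs. Patie and Savov \cite{PS} obtained spectral expansions for one-dimensional self-similar Markov processes with jumps. For self-similar processes with an internal state, the limit of vanishing initial separation is known to exist under broad conditions \cite{DDK,KRSY}. To our knowledge, the corrections to this limit have not been determined.

In this paper we determine them for models with a finite correlation time of the velocity. We prove that the time lag is the leading correction when an exponent $z_*$ exceeds one, and we calculate the lag. We also prove that this conclusion can fail for $z_*<1$, and that it does fail in a standard Langevin model. The equation of KOT is then solved exactly.

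Section~\ref{sec:models} introduces the models, and Sec.~\ref{sec:analysis} gives the assumptions and the method. The results are stated and derived in Sec.~\ref{sec:results}. Two technical lemmas are proved in the appendices.

\section{\label{sec:models}Kinetic models and the self-similar telegraph equation}

We use dimensionless units in which the time scale at separation $r$ is $r^s$, with $s=2/3$ for Kolmogorov scaling and $s=2/5$ for Bolgiano-Obukhov scaling. We put $x=r^s/s$.

In a \emph{kinetic model}, a pair carries an internal state $J$, such as its rescaled relative velocity, and separates according to $dr/dt=r^{1-s}c(J)$. The value $X_t$ of $x$ then obeys
\begin{equation}
\frac{dX_t}{dt}=c(J),\qquad d\tau=\frac{dt}{X_t}.
\label{eq:model}
\end{equation}
Here $\tau$ is the internal time, in which $J$ is a right-continuous Markov process with a generator $Q$ independent of scale. Equivalently, in Lamperti's form \cite{lamperti},
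\begin{equation}
X=X_0e^{\xi_\tau},\qquad \xi_\tau=\int_0^\tau c(J)\,d\tau',\qquad t=X_0\int_0^\tau e^{\xi}\,d\tau'.
\end{equation}
The state space may be discrete or continuous, and of any dimension.

The self-similar telegraph equation for the probability density function (PDF) $P(r,t)$ in $d$ dimensions is \cite{OT,KOT}
\begin{equation}
r^s\partial_t^2P+\lambda\partial_tP=\partial_r\!\left[r^{1-s+d}\partial_r(r^{1-d}P)\right]+(d-2s+\delta)\,\partial_r(r^{1-s}P).
\end{equation}
For the density $p=r^{1-s}P$ of $x$ it reads
\begin{equation}
x\,\partial_t^2p+a\,\partial_tp=x\,\partial_x^2p+(2-m)\,\partial_xp,\qquad a=\frac{\lambda}{s},\quad m=2-\frac{\delta}{s}.
\label{eq:tel}
\end{equation}
Omitting the first term gives the Palm equation. We define
\begin{equation}
\alpha=\frac{\lambda+\delta}{2s},\qquad \beta=\alpha+m-1=\frac{a+m}{2}.
\end{equation}
The kinetic model with $c=\pm1$ and reversal rates $\alpha,\beta$ has the equations $(\partial_t\pm\partial_x)p_\pm=\mp(\alpha p_+-\beta p_-)/x$. Eliminating $p_-$ gives exactly Eq.~(\ref{eq:tel}) for $p_+$. The telegraph equation thus describes the expanding pairs alone, which explains why it does not conserve probability.

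\section{\label{sec:analysis}Analysis}

\subsection{Assumptions and the exponent $z_*$}

Let $\rho$ be a stationary law of $J$. We write $\rho(f)$ for the stationary average of $f$, and $\|f\|$ for the norm in $L^2(\rho)$. For $f$ in the domain $D(Q)$ we put $\mathcal E(f)=-\mathrm{Re}\,\rho(\bar fQf)$. We assume that, with constants $g,b>0$,
\begin{subequations}
\label{eq:hyp}
\begin{eqnarray}
&&\mu\equiv\rho(c)>0,\qquad \rho(c^4)<\infty,\label{eq:h1}\\
&&\mathcal E(f)\ge g\,\|f-\rho(f)\|^2,\label{eq:h2}\\
&&\|cf\|^2\le b\left(\mathcal E(f)+\|f\|^2\right).\label{eq:h3}
\end{eqnarray}
\end{subequations}
Thus pairs separate on average, and the velocity decorrelates in a finite number of turnover times. Condition (\ref{eq:h3}) holds for every bounded $c$, and also for the Gaussian velocities of Subsec.~\ref{sec:langevin}. Detailed balance is not assumed unless stated.

The central parameter is
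\begin{equation}
z_*=\inf\left\{\frac{\mathcal E(f)}{\rho(c|f|^2)}:\ f\in D(Q),\ \rho(cf)=0,\ \rho(c|f|^2)>0\right\},
\label{eq:zstar}
\end{equation}
with $z_*=\infty$ if no $f$ is admissible. If $\rho(cf)=0$, then $\rho(c|f|^2)=\rho(c|f-\rho(f)|^2)-\mu|\rho(f)|^2$. Hence
\begin{equation}
z_*\ge g/\sup c .
\label{eq:gap}
\end{equation}

We call a model \emph{reversible with discrete spectrum} if $Q$ is self-adjoint and has a compact resolvent. The following lemma is proved in Appendix~\ref{app:res}.

\medskip\noindent\textbf{Lemma 1.} \emph{We have $z_*>0$. For some $\epsilon>0$, the inverse $R(z)=(Q+zc)^{-1}$ exists for $-\epsilon<\mathrm{Re}\,z<z_*$, $z\neq0$. The function $R(z)h-\rho(h)/(\mu z)$ is holomorphic in this strip, and is bounded by $C\|h\|$ on each closed substrip of finite width.}

\emph{If the model is reversible with discrete spectrum, $R(z)$ is meromorphic in the plane, with simple real poles, and is bounded on vertical strips for $|\mathrm{Im}\,z|\ge1$. Its smallest positive pole is then $z_*$.}

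\subsection{Initial conditions and observables}

The initial density $p_0(x,v)$ of $(X,J)$, relative to $dx\,\rho(dv)$, is taken to be a smooth function of $x$ with values in $L^2(\rho)$, vanishing outside a compact subset of $(0,\infty)$. The initial velocities need not be in equilibrium. Ensemble averages are written $\langle\cdot\rangle$, and initial averages $\langle\cdot\rangle_0$.

Let $\theta=x\,\partial_x$. An \emph{observable} is a smooth function $\Phi(x)$ such that $|\theta^j\Phi|\le C_j(x^{-\eta}+x^N)$ for all $j\geq0$, with some $0\le\eta<1$ and $N\ge0$. All powers $x^q$ with $\mathrm{Re}\,q>-1$ are included, and in particular $r^2$.

\subsection{Method}

Let $u_\Phi(\ell,v)$ be the mean of $\Phi(X_1)$ for a pair starting from $X_0=e^\ell$, $J=v$. Scale invariance gives
\begin{equation}
\langle\Phi(X_t/t)\rangle=\int dx\;\rho\big(p_0(x,\cdot)\,u_\Phi(\ln x-\ln t,\cdot)\big).
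\label{eq:scal}
\end{equation}
Long times therefore correspond to $\ell\to-\infty$. The next lemma is proved in Appendix~\ref{app:back}.

\medskip\noindent\textbf{Lemma 2.} \emph{(i) The $L^4(\rho)$ norm of $\int_{\ell-1}^{\ell}|u_\Phi|\,d\ell'$ is locally bounded, and grows at most polynomially as $\ell\to-\infty$. (ii) For $q>-1$, local averages of $e^{-q\ell}u_{x^q}$ over $\ell$ tend to $1$ in $L^4(\rho)$ as $\ell\to+\infty$. (iii) In the weak sense,}
\begin{equation}
\partial_\ell\big[(c+e^\ell)u_\Phi\big]+Qu_\Phi=e^\ell\,u_{(\theta+1)\Phi}.
\label{eq:back}
\end{equation}

We treat Eq.~(\ref{eq:back}) by the Mellin transform, as is done for equations near a conical point \cite{kondratiev}. Let $\chi(\ell)$ be smooth, with $\chi=1$ for $\ell\le0$ and $\chi=0$ for $\ell\ge1$, and put
\begin{equation}
\hat u_\Phi(z)=\int e^{-z\ell}\chi\,u_\Phi\,d\ell,\qquad
h_\Phi(z)=\int e^{-z\ell}\chi'\,(c+e^\ell)\,u_\Phi\,d\ell .
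\end{equation}
By Lemma 2(i), $\hat u_\Phi$ is holomorphic for $\mathrm{Re}\,z<0$ with values in $L^4(\rho)$, and $h_\Phi$ is entire with values in $L^2(\rho)$. Both are bounded on closed vertical strips in their domains.

We test Eq.~(\ref{eq:back}) against $\chi e^{-z\ell}$. Since $c\,\hat u_\Phi\in L^2(\rho)$, we find $\hat u_\Phi\in D(Q)$, and for $-\epsilon<\mathrm{Re}\,z<0$
\begin{equation}
\hat u_\Phi(z)=R(z)\left[\hat u_{(\theta+1-z)\Phi}(z-1)+h_\Phi(z)\right].
\label{eq:rec}
\end{equation}
This relation continues $\hat u_\Phi$ to the right, one unit at a time, as far as $R(z)$ is meromorphic. Each step costs at most one power of $|z|$.

Once $t$ exceeds the largest initial $x$, the cutoff plays no role in Eq.~(\ref{eq:scal}), and Mellin inversion gives
\begin{equation}
\langle\Phi(X_t/t)\rangle=\frac1{2\pi i}\int_{\mathrm{Re}\,z=-\epsilon/2}t^{-z}\,\rho\big(\tilde p_0(z)\,\hat u_\Phi(z)\big)\,dz,\qquad
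\tilde p_0(z)=\int x^zp_0\,dx .
\label{eq:inv}
\end{equation}
The function $\tilde p_0$ is entire and decays faster than any power on vertical strips. The contour may therefore be moved to the right.

\section{\label{sec:results}Results and discussion}

\subsection{Long-time behavior}

For integers $0\le n<z_*$, define
\begin{equation}
\varphi_0=1,\qquad (Q+nc)\,\varphi_n=\varphi_{n-1}\quad(n\ge1),\qquad M_n=\langle x^n\varphi_n(J)\rangle_0 .
\end{equation}

\noindent\textbf{Theorem 1.} \emph{Under the assumptions (\ref{eq:hyp}) there is a random variable $Y>0$, whose law does not depend on the initial condition, such that for every observable and every $0<\gamma<z_*$,}
\begin{equation}
\langle\Phi(X_t/t)\rangle=\sum_{0\le n<\gamma}\frac{M_n}{t^n}\,\big\langle Y^n\Phi^{(n)}(Y)\big\rangle+O(t^{-\gamma}).
\label{eq:main}
\end{equation}
\emph{If $z_*>1$, define the time lag}
\begin{equation}
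t_0=\big\langle x\,\varphi_1(J)\big\rangle_0,\qquad (Q+c)\,\varphi_1=1 .
\label{eq:lag}
\end{equation}
\emph{Then, for every $\gamma<z_*$ with $\gamma\le2$,}
\begin{equation}
\langle\Phi(X_t/t)\rangle=\Big\langle\Phi\Big(\frac{t+t_0}{t}\,Y\Big)\Big\rangle+O(t^{-\gamma}).
\label{eq:shift}
\end{equation}

\noindent\emph{Proof.} By Lemma 1 and Eq.~(\ref{eq:rec}), the only singularities of $\hat u_\Phi$ for $\mathrm{Re}\,z<z_*$ are simple poles at $z=0,1,2,\dots$. Write their residues as $-A_n(\Phi)$. Lemma 1 shows that $A_0(\Phi)$ does not depend on $v$. For $n\ge1$, Eq.~(\ref{eq:rec}) gives $A_n(\Phi)=R(n)A_{n-1}\big((\theta+1-n)\Phi\big)$. Since $\theta(\theta-1)\cdots(\theta-n+1)=x^n\partial_x^n$, it follows that
\begin{equation}
A_n(\Phi)=\varphi_n\,A_0\big(x^n\Phi^{(n)}\big).
\end{equation}
It suffices to treat noninteger $\gamma$. Moving the contour in Eq.~(\ref{eq:inv}) to $\mathrm{Re}\,z=\gamma$ gives Eq.~(\ref{eq:main}), with $A_0(\Psi)$ in place of each average $\langle\Psi(Y)\rangle$.

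To identify $A_0$, take $\gamma<\min(1,z_*)$. Then Eq.~(\ref{eq:rec}) is used only once, and
\begin{equation}
|\langle\Phi(X_t/t)\rangle-A_0(\Phi)|\le Ct^{-\gamma}\big(\sup|\Phi|+\sup|\theta\Phi|\big).
\end{equation}
The laws of $\ln(X_t/t)$ are therefore a Cauchy family in the bounded Lipschitz metric. They converge to a probability law, which we call that of $\ln Y$. Every moment of $X_t/t$ of order $q>-1$ has a finite limit, so each observable is uniformly integrable. Hence $A_0(\Phi)=\langle\Phi(Y)\rangle$. Finally, Eq.~(\ref{eq:shift}) follows from Eq.~(\ref{eq:main}) and Taylor's formula. \hfill$\square$

\medskip
The law of $tY$ is the similarity solution. The lag is the same for all observables, and in particular
\begin{equation}
\langle r^2\rangle=\big\langle(sY)^{2/s}\big\rangle\,(t+t_0)^{2/s}\left[1+O(t^{-\gamma})\right].
\end{equation}
By Eq.~(\ref{eq:gap}), the condition $g>\sup c$ is enough for the lag to be the leading correction.

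For the two-state model of Sec.~\ref{sec:models} with $\beta>\alpha$, the constraint $\rho(cf)=0$ forces $\rho(c|f|^2)\le0$, so $z_*=\infty$. This is exceptional. If a finite-state model has two expanding states, some admissible $f$ is supported on them, and $z_*$ is finite. Moreover, $z_*$ is proportional to $Q$, so it falls below one when the motion is sufficiently persistent.

\subsection{Anomalous relaxation}

We now show that the restriction $\gamma<z_*$ reflects a real term in the expansion.

\medskip\noindent\textbf{Theorem 2.} \emph{Let the model be reversible with discrete spectrum. Suppose that $z_*$ is finite and not an integer, and that the real solution $\psi\ne0$ of $(Q+z_*c)\psi=0$ is unique up to a factor. Then there are $\epsilon'>0$ and a linear functional $B$, independent of the initial condition, such that}
\begin{equation}
\langle\Phi(X_t/t)\rangle=\sum_{0\le n<z_*}\frac{M_n}{t^n}\big\langle Y^n\Phi^{(n)}(Y)\big\rangle
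+B(\Phi)\,\frac{\langle x^{z_*}\psi(J)\rangle_0}{t^{z_*}}+O(t^{-z_*-\epsilon'}).
\label{eq:anom}
\end{equation}
\emph{For the moment of order $z_*-1$,}
\begin{equation}
B(x^{z_*-1})=\frac{\rho(\psi)}{\rho(c\psi^2)} .
\label{eq:amp}
\end{equation}

\noindent\emph{Proof.} We have $z_*\rho(c\psi^2)=\mathcal E(\psi)>0$. The pole of $R(z)$ at $z_*$ is simple, so the residue of $R(z)h$ is a multiple of $\psi$. Pairing $(Q+zc)R(z)h=h$ with $\psi$ gives $(z-z_*)\,\rho(c\psi R(z)h)=\rho(\psi h)$. Therefore
\begin{equation}
\mathop{\mathrm{Res}}_{z=z_*}R(z)h=\psi\,\frac{\rho(\psi h)}{\rho(c\psi^2)} .
\label{eq:res}
\end{equation}
The bracket in Eq.~(\ref{eq:rec}) is regular at $z_*$, because $z_*-1$ is not an integer. Thus $\hat u_\Phi$ has at most a simple pole there, with a residue of the form $-B(\Phi)\psi$. Moving the contour slightly past $z_*$ gives Eq.~(\ref{eq:anom}).

Now let $\Phi=x^q$ with $q=z_*-1$. Then $(\theta+1-z)\Phi=(z_*-z)\Phi$, so the bracket equals $h_\Phi(z_*)$ at $z=z_*$. Put
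\begin{equation}
\omega(\ell)=\rho\big(\psi\,(c+e^\ell)\,u_\Phi\big).
\end{equation}
Pairing Eq.~(\ref{eq:back}) with $\psi$, and using $Q\psi=-z_*c\psi$ and $(\theta+1)\Phi=z_*\Phi$, we get $\omega'=z_*\omega$. Hence
\begin{equation}
e^{-z_*\ell}\omega=\rho\big(\psi\,(1+ce^{-\ell})\,e^{-q\ell}u_\Phi\big)
\end{equation}
is constant. By Lemma 2(ii), the constant is $\rho(\psi)$. It follows that $\rho(\psi h_\Phi(z_*))=\rho(\psi)\int\chi'\,d\ell=-\rho(\psi)$, and Eq.~(\ref{eq:res}) gives Eq.~(\ref{eq:amp}). \hfill$\square$

\medskip
Suppose that $\rho(\psi)\neq0$ and $\langle x^{z_*}\psi\rangle_0\ne0$. By Eq.~(\ref{eq:rec}), $B(x^q)$ is analytic for $\mathrm{Re}\,q>-1$, and by Eq.~(\ref{eq:amp}) it does not vanish identically. The anomalous term is then present in all moments of the separation, except for isolated orders $q$. A constant shift of time produces only integer powers of $1/t$. Consequently, for $z_*<1$, \emph{no time lag improves the rate of approach to the similarity solution}.

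\subsection{\label{sec:langevin}Langevin model}

Consider the quasi-one-dimensional model \cite{KS} in three dimensions, with Gaussian velocity differences of variance $S(r)=C_2r^{2/3}$. For unit dissipation rate it reads
\begin{equation}
dr=w\,dt,\qquad dw=\left(-\frac{C_0w}{S}+\frac{7S+w^2}{3r}\right)dt+\sqrt{2C_0}\,dW .
\end{equation}
Here $C_0$ and $C_2$ are the Lagrangian and Eulerian Kolmogorov constants. The drift makes $r^2S^{-1/2}e^{-w^2/2S}$ stationary, which is the well-mixed condition \cite{thomson}.

In the internal time, $c=w/r^{1/3}$ is an Ornstein-Uhlenbeck process. We can write $c=\mu+\sigma v$ and $Q=\nu(\partial_v^2-v\,\partial_v)$, where
\begin{equation}
\sigma^2=C_2,\qquad \nu=\frac{3C_0}{2C_2},\qquad \mu=\frac{7\sigma^2}{2\nu}.
\end{equation}
The law $\rho$ is standard normal, $\mathcal E(f)=\nu\|f'\|^2$ and $g=\nu$. Integration by parts gives $\|vf\|^2\le4\|f'\|^2+2\|f\|^2$. The assumptions (\ref{eq:hyp}) therefore hold, and the model is reversible with discrete spectrum.

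Let $\kappa=z\sigma/\nu$. For real $z$, the functions $e^{\kappa v}\mathrm{He}_n(v-2\kappa)$, built from the Hermite polynomials, are a complete set of eigenfunctions of $Q+zc$. The eigenvalues are
\begin{equation}
z\mu+\frac{z^2\sigma^2}{\nu}-n\nu=\nu\left[\frac{\Lambda}{9}\,z(2z+7)-n\right],\qquad \Lambda\equiv\frac{2C_2^3}{C_0^2}.
\end{equation}
The smallest positive zero belongs to $n=1$, so
\begin{equation}
z_*=\frac14\left(\sqrt{49+\frac{36\,C_0^2}{C_2^3}}-7\right).
\label{eq:zL}
\end{equation}

We take the Eulerian initial condition, in which $v$ is independent of $r$ and is normal with mean $-\mu/\sigma$ and unit variance. The average of $\psi=e^{\kappa v}(v-2\kappa)$ over a unit-variance normal law with mean $v_0$ is a positive multiple of $v_0-\kappa$. Hence $\rho(\psi)$ and $\langle x^{z_*}\psi\rangle_0$ are both nonzero, and the exponent (\ref{eq:zL}) is attained whenever it is not an integer.

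We conclude that \emph{the time lag is the leading correction if $C_0^2>2C_2^3$, and the anomalous term is the leading correction if $C_0^2<2C_2^3$}. For $C_2=2$ the threshold is $C_0=4$. The values $C_0=3$ and $6$ give $z_*=0.62$ and $1.88$.

For $\Lambda<1$ the lag is also explicit. Since $\xi_\tau$ is Gaussian,
\begin{equation}
\langle e^{\xi_\tau}\rangle=\exp\left[\Lambda(\nu\tau-1+e^{-\nu\tau})\right]=e^{-\Lambda}\sum_{n\ge0}\frac{\Lambda^n}{n!}\,e^{\nu(\Lambda-n)\tau}.
\end{equation}
By the Feynman-Kac formula, this is the spectral expansion of $\langle e^{\tau(Q+c)}1\rangle_0$. Replacing each exponential by the reciprocal of its eigenvalue, we obtain from Eq.~(\ref{eq:lag})
\begin{equation}
t_0=\frac{C_2}{C_0}\,\langle r^{2/3}\rangle_0\;e^{-\Lambda}\sum_{n\ge0}\frac{\Lambda^n}{n!\,(\Lambda-n)} .
\end{equation}
The lag is positive for small $\Lambda$, and tends to $-\infty$ as the threshold is approached.

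\subsection{Self-similar telegraph equation}

We turn to Eq.~(\ref{eq:tel}), for which the PDF itself can be controlled. We assume $-\lambda<\delta<s$, that is, $\alpha>0$ and $m>1$. The initial density $p_0(x)$ is smooth, normalized and compactly supported in $(0,x_1)$, and $\partial_tp=0$ at $t=0$. The boundary condition $p(0,t)=0$ excludes the singular branch $P\sim r^{s-1}$.

\medskip\noindent\textbf{Theorem 3.} \emph{The similarity solution of Eq.~(\ref{eq:tel}) is}
\begin{equation}
p_*(x,t)=\frac{a\,\Gamma(\beta)}{\Gamma(\alpha)\Gamma(m)}\,\frac{(2x)^{m-1}(t-x)^{\alpha-1}}{(t+x)^{\beta}}\quad(x<t),\qquad p_*=0\quad(x>t).
\label{eq:sim}
\end{equation}
\emph{For all $t>x_1$ the solution of the initial value problem is exactly}
\begin{equation}
p(x,t)=\int K(t')\,p_*(x,t+t')\,dt'.
\label{eq:super}
\end{equation}
\emph{The kernel $K$ is smooth, is supported in $[-x_1,x_1]$, and is determined by}
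\begin{equation}
\hat K(k)\equiv\int K(t')\,e^{kt'}dt'=\Big\langle\Big(1+\frac{kx}{a}\Big)e^{-kx}\,{}_1F_1(\beta;m;2kx)\Big\rangle_0 .
\label{eq:K}
\end{equation}

\noindent\emph{Proof.} Write the Laplace transform of $p$ in time as $\hat p=x^{m-1}y(x,k)$. Then
\begin{equation}
(x^my')'-x^{m-1}(k^2x+ak)\,y=-(a+kx)\,p_0 .
\label{eq:ode}
\end{equation}
The homogeneous solutions that are regular at the origin and decaying at infinity are, respectively,
\begin{equation}
y_1=e^{-kx}{}_1F_1(\beta;m;2kx),\qquad y_2=e^{-kx}U(\beta,m,2kx).
\end{equation}
Their Wronskian is given by $x^m(y_1'y_2-y_1y_2')=(2k)^{1-m}\Gamma(m)/\Gamma(\beta)$ \cite{dlmf}. For $x$ beyond the support of $p_0$, the Green function therefore gives $\hat p=\hat K\hat p_*$, with
\begin{equation}
\hat p_*=\frac{a\Gamma(\beta)}{\Gamma(m)}(2kx)^{m-1}y_2
=\frac{a\Gamma(\beta)}{\Gamma(m)\Gamma(\alpha)}\int_0^\infty e^{-kx(1+2u)}\,u^{\alpha-1}(1+u)^{-\beta}\,du .
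\end{equation}
We have used $Z^{m-1}U(\beta,m,Z)=U(\alpha,2-m,Z)$ and the integral representation of $U$. The substitution $t=x(1+2u)$ shows that $\hat p_*$ is the transform of Eq.~(\ref{eq:sim}).

The function $\hat K$ is entire. On the support of $p_0$, the asymptotic expansion of ${}_1F_1$ gives $|y_1|\le C(1+|k|)^Ne^{x_1|\mathrm{Re}\,k|}$ for some $N$. In Eq.~(\ref{eq:K}) we substitute
\begin{equation}
y_1=k^{-2}x^{-m}(x^my_1')'-\frac{a}{kx}\,y_1
\end{equation}
and integrate by parts. Each repetition gains a factor $1/|k|$. By the Paley-Wiener theorem, $K$ is smooth and supported in $[-x_1,x_1]$.

For $0<x<x_1$, the function $x^{1-m}(\hat p-\hat K\hat p_*)$ solves Eq.~(\ref{eq:ode}) with zero Cauchy data at $x_1$. It is thus entire in $k$. Gronwall's inequality, applied to $y'\pm ky$, bounds it by a polynomial in $|k|$ times $e^{(x_1-x)|\mathrm{Re}\,k|}$. Its inverse transform therefore vanishes for $t>x_1-x$, which proves Eq.~(\ref{eq:super}). \hfill$\square$

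\medskip
Equation (\ref{eq:tel}) is of Euler-Poisson-Darboux type in the variables $t\pm x$, and superpositions of power solutions are classical for such equations. Theorem 3 identifies the superposition selected by the initial data. Expanding Eq.~(\ref{eq:K}) at $k=0$ gives $\int K\,dt'=1$ and
\begin{equation}
t_0\equiv\int t'K\,dt'=\left(\frac am+\frac1a\right)\langle x\rangle_0=\left[\frac{\lambda}{s(2s-\delta)}+\frac1\lambda\right]\langle r^s\rangle_0 .
\label{eq:tlag}
\end{equation}
The kernel may change sign, so $t_0$ can exceed $x_1$.

Next we consider the root-squared difference used by KOT. Let $P_*=r^{s-1}p_*$ and $\zeta=\alpha-1/2$. We assume $\zeta>0$ and $sm>1/2$, which are the conditions for $P_*\in L^2(dr)$. Its norm is then proportional to $t^{-1/(2s)}$. For a constant shift $t_1$, put
\begin{equation}
e(t;t_1)=\frac{\|P(\cdot,t)-P_*(\cdot,t+t_1)\|_{L^2(dr)}}{\|P_*(\cdot,t)\|_{L^2(dr)}} .
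\end{equation}
We write $\asymp$ for upper and lower bounds with constant factors.

\medskip\noindent\textbf{Corollary.} \emph{If $t_1\ne t_0$ and $\zeta\ne1$, then $e(t;t_1)\asymp t^{-\min(1,\zeta)}$. If $\zeta<2$, then $e(t;t_0)\asymp t^{-\zeta}$. If $\zeta>2$, then $e(t;t_0)=O(t^{-2})$, and this order is exact unless $\int(t'-t_0)^2K\,dt'=0$.}

\medskip\noindent\emph{Proof.} The difference of the densities of $x$ is $\int D(dt')\,p_*(x,t+t')$, where $D$ is $K\,dt'$ minus a unit mass at $t_1$. Let $D$ be supported in $[-L,L]$. Its moments of order less than $j$ vanish, where $j=2$ if $t_1=t_0$ and $j=1$ otherwise.

For $x<t-2L$, Taylor's formula bounds the difference by
\begin{equation}
C\,t^{-1-j}(x/t)^{m-1}(1-x/t)^{\alpha-1-j}.
\end{equation}
For $\zeta\ne j$, this region contributes $O(t^{-\min(j,\zeta)})$ to $e$. If $\zeta>j$, dominated convergence shows that the order $t^{-j}$ is exact whenever the $j$th moment of $D$ is nonzero.

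For $|x-t|\le2L$, the difference multiplied by $t^\alpha$ converges in $L^2$, as a function of $t-x$, to a positive multiple of $\int D(dt')\,(t-x+t')_+^{\alpha-1}$. This limit is not zero, because the part coming from $K$ is smooth and the part coming from the unit mass is not. The front thus contributes exactly the order $t^{-\alpha+1/2}=t^{-\zeta}$ to $e$. For $x>t+2L$ the difference vanishes. \hfill$\square$

\medskip
In this norm, the time lag therefore dominates for $\lambda+\delta>3s$. For $s<\lambda+\delta<3s$ the front dominates, and no shift changes the rate. The parameters of KOT, $s=2/5$, $\lambda=5.2$ and $\delta=-0.77$, give $\zeta=5.04$. The absolute difference then decays as $t^{-9/4}$ without the lag, in agreement with their measured exponent of about $2.2$. With the lag (\ref{eq:tlag}) it is $O(t^{-13/4})$.

For the Palm equation, Feller's propagator \cite{feller} from $x_0$ is the similarity solution multiplied by $e^{-ax_0/t}\,{}_0F_1(;m;a^2xx_0/t^2)$. Expansion in $x_0$ gives the lag $a\langle x\rangle_0/m$, which is the first term of Eq.~(\ref{eq:tlag}).

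\subsection{Richardson constant and total probability}

The substitution $u=2x/(t+x)$ turns the moments of Eq.~(\ref{eq:sim}) into Euler integrals. We find $\int x^qp_*\,dx=N_qt^q$, with
\begin{equation}
N_q=\frac{a\,\Gamma(\beta)\,\Gamma(m+q)}{2^{q+1}\,\Gamma(m)\,\Gamma(\beta+1+q)}\;{}_2F_1\!\left(q+1,\,m+q;\,\beta+1+q;\,\tfrac12\right).
\end{equation}
By Eq.~(\ref{eq:super}), the total probability equals $N_0$ exactly for all $t>x_1$, whatever the initial PDF. This explains why KOT saw it decrease for a short time and then stay constant.

The coefficient $G$ in $\langle r^2\rangle=G\,(t/\lambda)^{2/s}$ fixes the Richardson constant. For the normalized similarity solution it is
\begin{equation}
G=(s\lambda)^{2/s}\,N_{2/s}/N_0 .
\end{equation}
Table~\ref{tab} compares these formulas with the numerical results of KOT. No parameter is fitted.

\begin{table}[h]
\caption{\label{tab}Telegraph equation with $s=2/5$, $\lambda=5.2$ and $\delta=-0.77$. The raised-cosine initial PDFs of KOT are less smooth than assumed above. We insert their moments, $\langle r^s\rangle_0=1.000$ and $0.982$, into Eq.~(\ref{eq:tlag}).}
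\begin{ruledtabular}
\begin{tabular}{lcc}
quantity & closed formula & Ref.~\onlinecite{KOT}\\
\hline
$t_0$, initial half-width $0.1$ & $8.47$ & $8.5$\\
$t_0$, initial half-width $1$ & $8.32$ & $8.3$\\
loss of probability, $1-N_0$ & $0.0216$ & $0.021$ and $0.023$ (two fits)\\
$G$ & $0.34$ & $0.34$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Concluding remarks}

For kinetic models satisfying (\ref{eq:hyp}), the memory of the initial condition consists of time derivatives of the similarity solution, up to the order $t^{-z_*}$. The use of a shifted time origin is thereby justified for $z_*>1$, and the shift can be calculated. A model with a single expanding velocity has $z_*=\infty$. With a distribution of velocities, an anomalous term appears, and it can decay more slowly than the effect of the lag. In the Gaussian Langevin model this happens for $C_0^2<2C_2^3$.

Theorems 1 and 2 concern smooth observables, including all positive moments. The exponent $z_*$ alone cannot control norms of the PDF, since the front of the telegraph equation can relax arbitrarily slowly. We have proved that $z_*$ is attained only for reversible models with discrete spectrum, under the nondegeneracy conditions stated, and we have not treated integer $z_*$.

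All of these results concern models. Whether Navier-Stokes turbulence has such an exponent could be tested by looking for a noninteger power in the relaxation of the moments, after the time lag has been removed.

\appendix

\section{\label{app:res}Proof of Lemma 1}

Let $H=\{f\in D(Q):\rho(cf)=0\}$. For $f\in H$ we have $\mu\rho(f)=-\rho\big(c(f-\rho(f))\big)$. Conditions (\ref{eq:h2}) and (\ref{eq:h3}) then give
\begin{equation}
\|f\|^2+\|cf\|^2\le C\,\mathcal E(f).
\label{eq:coer}
\end{equation}
In particular, $|\rho(c|f|^2)|\le C\mathcal E(f)$, so $z_*>0$. For small $\epsilon$, on each closed substrip of $-\epsilon<\mathrm{Re}\,z<z_*$ there is $c_1>0$ such that
\begin{equation}
-\mathrm{Re}\,\rho\big(\bar f(Q+zc)f\big)=\mathcal E(f)-\mathrm{Re}\,z\;\rho(c|f|^2)\ge c_1\,\mathcal E(f).
\end{equation}
Together with Eq.~(\ref{eq:coer}), this yields $\|f\|+\|cf\|\le C\|(Q+zc)f\|$ on $H$, uniformly on the substrip.

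The operator $Q+zc$ maps $H$ into the functions of zero mean. At $z=0$ it is onto: by (\ref{eq:h2}) we can solve $Qf=h$, and adding a constant puts $f$ in $H$. The uniform bound allows the inverse to be continued by Neumann series in steps of fixed length. It therefore exists, and is holomorphic, in the whole strip.

For a general $h$, write $h=h_0+c\,\rho(h)/\mu$ with $\rho(h_0)=0$. Since $(Q+zc)1=zc$, the second part has the preimage $\rho(h)/(\mu z)$. For $z\neq0$ any null vector lies in $H$, so the solution is unique. This proves the first part of the lemma.

Now let $Q$ be self-adjoint with compact resolvent, and complete $H$ in the inner product $\mathcal E(\cdot,\cdot)$. The completion embeds compactly in $L^2(\rho)$. By Eq.~(\ref{eq:coer}), the relation $\mathcal E(f_1,\mathcal Cf_2)=\rho(c\bar f_1f_2)$ defines a compact self-adjoint operator $\mathcal C$. Define also $\mathcal Sh_0$ by $\mathcal E(f_1,\mathcal Sh_0)=\rho(\bar f_1h_0)$.

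The equation $(Q+zc)f=h_0$ on $H$ is equivalent to $(1-z\mathcal C)f=-\mathcal Sh_0$, because its weak form holds automatically for constant test functions. The nonzero poles of $R(z)$ are thus the reciprocals of the nonzero eigenvalues of $\mathcal C$. They are real and simple, and $\|(1-z\mathcal C)^{-1}\|\le|z|/|\mathrm{Im}\,z|$. By Rayleigh's principle and Eq.~(\ref{eq:zstar}), the largest positive eigenvalue is $1/z_*$.

\section{\label{app:back}Proof of Lemma 2}

Here $J$ starts from the law $\rho$, and $I_\tau=\int_0^\tau|c(J)|\,d\tau'$. We use the Feynman-Kac bound \cite{wu}
\begin{equation}
\Big\langle\exp\int_0^\tau V(J)\,d\tau'\Big\rangle\le\exp\Big(\tau\sup_{\|f\|=1}\big[\rho(V|f|^2)-\mathcal E(f)\big]\Big).
\end{equation}
For bounded $V$ it follows from the Lumer-Phillips theorem. The two cases needed below follow by truncating $c$ and using Fatou's lemma.

For $V=k|c|$, condition (\ref{eq:h3}) bounds the supremum by $1+bk^2/4$. Optimizing over $k$ gives
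\begin{equation}
\mathrm{Prob}(I_\tau\ge h)\le\exp\big(\tau-h^2/(b\tau)\big).
\label{eq:short}
\end{equation}
Splitting $f$ into its mean and its fluctuation, we get from (\ref{eq:hyp}) that $\rho(c|f|^2)\ge\mu\|f\|^2/2-C\mathcal E(f)$. Taking $V=-kc$ with a small fixed $k>0$, we obtain
\begin{equation}
\langle e^{-k\xi_\tau}\rangle\le e^{-k\mu\tau/2}.
\label{eq:long}
\end{equation}

\emph{Part (i).} Let $X_0=e^\ell$, with $\ell$ bounded above. Let $T$ be the internal time at $t=2$, and let $X_*=\sup_{t\le2}X_t$. The event $T>n$ implies $e^\ell\int_{n-1}^ne^{\xi}d\tau<2$. Jensen's inequality and Eq.~(\ref{eq:long}) then give
\begin{equation}
\mathrm{Prob}(T>n)\le Ce^{-k\ell-k\mu n/2}.
\end{equation}
In particular $T$ is finite, so the model is defined for all times.

If $X_*\ge M\ge2X_0$, the pair passes from $M/2$ to $M$ within an internal time $4/M$. Covering $[0,n]$ by overlapping intervals of length $8/M$, and using stationarity, we find
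\begin{equation}
\mathrm{Prob}(X_*\ge M)\le\mathrm{Prob}(T>n)+(1+nM/4)\,\mathrm{Prob}(I_{8/M}\ge\ln2).
\end{equation}
With $n=M+2|\ell|/\mu$ and Eq.~(\ref{eq:short}), the right side is at most $C(1+|\ell|)e^{-c_2M}$ for large $M$, with $c_2>0$. Every moment of $T$ and $X_*$ thus grows at most polynomially in $|\ell|$.

For $q>-1$,
\begin{equation}
\int_0^2X_t^q\,dt=\int_0^TX^{q+1}d\tau\le TX_*^{q+1}.
\label{eq:occ}
\end{equation}
The mean of $X_t^q$, given the initial state $v$, is $t^qu_{x^q}(\ell-\ln t,v)$. Integration over $1\le t\le2$ proves (i) for powers, and hence for all observables.

\emph{Part (ii).} The function $e^{-q\ell}u_{x^q}$ is the conditional mean of $X_t^q$ for $X_0=1$ and $t=e^{-\ell}$. We average it over $[t,2t]$ with $t$ small. If $I_{4t}<t^{1/4}$, then $|\ln X|<t^{1/4}$ up to the time $2t$, and the average tends to $1$. By Eq.~(\ref{eq:short}), the complementary event has a probability smaller than any power of $t$. On that event, Eq.~(\ref{eq:occ}) bounds the average by $TX_*^{q+1}/t$. H\"older's inequality completes the proof.

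\emph{Part (iii).} Let $\Phi$ first have compact support, and let $\mathcal U(\ell,v,t)$ be the mean of $\Phi(X_t)$, a bounded function. Take $(\ell,t)$ in a compact set with $t>0$, and take $\tau$ small. By the Markov property, $\mathcal U(\ell,J_0,t)$ is the conditional mean of
\begin{equation}
\mathcal U\Big(\ell+\xi_\tau,\;J_\tau,\;t-e^\ell\int_0^\tau e^{\xi}d\tau'\Big),
\end{equation}
apart from the event $I_\tau\ge1$, which is negligible by Eq.~(\ref{eq:short}).

Multiply this identity by $f(J_0)F(\ell,t)$, where $f\in D(Q^*)$ and $F$ is a smooth test function, and integrate. A change of variables with unit Jacobian moves the shifts of $\ell$ and $t$ onto $F$. We expand $F$ to first order. The remainder contributes $O(\tau^2)$, because $\rho(c^4)<\infty$. Dividing by $\tau$ and letting $\tau\to0$ gives the weak form of
\begin{equation}
c\,\partial_\ell\,\mathcal U+Q\,\mathcal U=e^\ell\,\partial_t\,\mathcal U .
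\end{equation}
By scale invariance, $\mathcal U(\ell,v,t)=u_{\Phi(t\,\cdot)}(\ell-\ln t,v)$. Hence $\partial_t\mathcal U=u_{\theta\Phi}-\partial_\ell u_\Phi$ at $t=1$, which gives Eq.~(\ref{eq:back}). A general observable is reached by cutting off smoothly in $\ln x$ and using (i) with dominated convergence.

\begin{thebibliography}{99}
\bibitem{richardson} L. F. Richardson, Proc. R. Soc. London A {\bf 110}, 709 (1926).
\bibitem{ott} S. Ott and J. Mann, J. Fluid Mech. {\bf 422}, 207 (2000).
\bibitem{bitane} R. Bitane, H. Homann, and J. Bec, Phys. Rev. E {\bf 86}, 045302 (2012); arXiv:1206.7062.
\bibitem{KOT} K. Kanatani, T. Ogasawara, and S. Toh, \emph{Telegraph-type versus diffusion-type models of turbulent relative dispersion}, arXiv:0711.1580.
\bibitem{OT} T. Ogasawara and S. Toh, J. Phys. Soc. Jpn. {\bf 75}, 083401 (2006); arXiv:nlin/0510053.
\bibitem{SKB} I. M. Sokolov, J. Klafter, and A. Blumen, Phys. Rev. E {\bf 61}, 2717 (2000).
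\bibitem{thomson} D. J. Thomson, J. Fluid Mech. {\bf 180}, 529 (1987).
\bibitem{KS} O. Kurbanmuradov and K. Sabelfeld, Monte Carlo Methods Appl. {\bf 1}, 101 (1995); O. Kurbanmuradov, \emph{ibid.} {\bf 3}, 37 (1997).
\bibitem{feller} W. Feller, Ann. Math. {\bf 54}, 173 (1951).
\bibitem{BGK} D. Bernard, K. Gaw\c{e}dzki, and A. Kupiainen, J. Stat. Phys. {\bf 90}, 519 (1998).
\bibitem{PS} P. Patie and M. Savov, \emph{Spectral expansions of non-self-adjoint generalized Laguerre semigroups}, Mem. Amer. Math. Soc. {\bf 272} (2021).
\bibitem{DDK} S. Dereich, L. D\"oring, and A. E. Kyprianou, \emph{Real self-similar processes started from the origin}, arXiv:1501.00647.
\bibitem{KRSY} A. E. Kyprianou, V. Rivero, B. \c{S}eng\"ul, and T. Yang, \emph{Entrance laws at the origin of self-similar Markov processes in high dimensions}, arXiv:1812.01926.
\bibitem{lamperti} J. Lamperti, Z. Wahrsch. Verw. Geb. {\bf 22}, 205 (1972).
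\bibitem{kondratiev} V. A. Kondrat'ev, Trudy Moskov. Mat. Obshch. {\bf 16}, 209 (1967).
\bibitem{dlmf} \emph{NIST Handbook of Mathematical Functions}, edited by F. W. J. Olver \emph{et al.} (Cambridge University Press, 2010), Chap.~13.
\bibitem{wu} L. Wu, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 36}, 435 (2000).
\end{thebibliography}

\end{document}
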